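\documentclass[11pt,reqno]{amsbook}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[On sections of convex bodies]{Approximate Busemann-Petty problem on sections of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An origin-symmetric convex body in $\R^n$ is determined by the volumes of its central hyperplane sections. We show that no polynomial accuracy in these data determines even the volume of the body asymptotically. All sections can agree with those of the Euclidean ball up to a factor $1\pm n^{-m}$ while the volumes differ by a factor independent of $n$. For uniformly curved bodies the largest possible error has order $m^{-2}$, up to a factor $\log m$. The same examples work for sections of all large dimensions at once. We also prove that the Busemann-Petty inequality can fail by the factor $1.188$, which is within half a percent of the bound implied by the sharp form of the slicing conjecture for symmetric bodies.
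\end{abstract}

\maketitle

\section{Introduction}

Let $K$ and $L$ be origin-symmetric convex bodies in $\R^n$, and write
$$S_K(\xi)=\vol_{n-1}(K\cap \xi^\perp),\qquad \xi\in S^{n-1}.$$
Busemann and Petty asked if the inequality $S_K\le S_L$ forces $\vol_n(K)\le \vol_n(L)$. This is so precisely when $n\le 4$; see \cite{GKS}, \cite{Z}.

Koldobsky, Yaskin and Yaskina \cite{KYY} raised the question of what information about the section functions is enough to compare volumes in every dimension. They proved that it suffices to compare certain derivatives of order $n-4$. Here we study the quantitative side of their question. How accurately must the sections be known in order to know the volume, and by how much can the comparison fail?

If $n\le4$, or if both bodies are intersection bodies, Koldobsky \cite{K} proved that
$$\left|\vol_n(K)^{\frac{n-1}{n}}-\vol_n(L)^{\frac{n-1}{n}}\right|\le \max_{\xi}|S_K(\xi)-S_L(\xi)|.$$
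For arbitrary bodies, $S_K=S_L$ implies $K=L$. Also, by the solution of the slicing problem \cite{KL} (see \cite{MP} for the connection), $S_K\le S_L$ implies $\vol_n(K)\le C\,\vol_n(L)$. One might therefore expect the ratio of the volumes to tend to $1$ whenever $S_K/S_L$ tends to $1$ uniformly, or at least whenever it does so as fast as a high power of $1/n$. Both expectations are wrong.

Let $B$ be the Euclidean unit ball. For $\Lambda\ge 1$ denote by $\mathcal K_n(\Lambda)$ the class of origin-symmetric convex bodies in $\R^n$ whose norm is $C^2$ away from the origin and satisfies
$$\Lambda^{-1}\,\mathrm{Id}\le \nabla^2\Big(\tfrac12\|x\|_K^2\Big)\le \Lambda\,\mathrm{Id},\qquad x\neq 0.$$
The letters $c,C$ always stand for positive absolute constants. Our main result is the following.

\begin{Thm}\label{Thm:main}
Let $m\ge2$ be an integer, $\Lambda\ge 2$, and $n\ge n_0(m,\Lambda)$. If $K\in\mathcal K_n(\Lambda)$ and
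\begin{equation}\label{eqn:condition}
\left|\frac{S_K(\xi)}{S_B(\xi)}-1\right|\le n^{-m}\qquad\mbox{for every }\xi\in S^{n-1},
\end{equation}
then
$$\left|\log\frac{\vol_n(K)}{\vol_n(B)}\right|\le \frac{C\Lambda^8}{m^2}.$$

Conversely, there is an infinitely smooth body $K\in \mathcal K_n(2)$ for which {\rm(\ref{eqn:condition})} holds and
$$\log\frac{\vol_n(K)}{\vol_n(B)}\ge \frac{c}{m^2\log m}.$$
\end{Thm}

Thus, in the class $\mathcal K_n(\Lambda)$, agreement with the sections of the ball up to a relative error $\varepsilon_n$ forces $\vol_n(K)/\vol_n(B)\to1$ if and only if $\varepsilon_n$ decays faster than every power of $n$.

The negative part comes from a statement about sections of all dimensions. We write $\kappa_k$ for the volume of the unit ball of $\R^k$.

\begin{Thm}\label{Thm:allk}
For every even $p\ge4$ there is a number $\beta=\beta(p)$ with $c/(p\sqrt{\log p})\le\beta\le 1/(10p)$ and the following property. For every $n\ge3$ there is an infinitely smooth body $K\in\mathcal K_n(2)$ such that
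$$\left|\log\frac{\vol_k(K\cap E)}{\kappa_k}-\frac{\beta^2k^2}{2n}\right|\le Ck^2\left(\frac{2p}{k}\right)^{p/4}$$
for every $1\le k\le n$ and every $k$-dimensional subspace $E\subset\R^n$.
\end{Thm}

The error term does not depend on $n$. Fix $p\ge 12$ and a large $k$. Then all $k$-dimensional central sections of $K$ have the same volume as those of a certain ball, up to a factor $1+O(k^{2-p/4})$, while the volume of $K$ is about $e^{\beta^2(n-k)/2}$ times the volume of that ball. At the other extreme, take $p$ close to $n/10$. Then the hyperplane sections agree with those of a ball up to a relative error $e^{-cn}$, while the relative difference of the volumes is at least $c/(n^2\log n)$.

Our last result concerns the one-sided problem. Let $C_n$ be the smallest constant such that $S_K\le S_L$ implies $\vol_n(K)\le C_n\vol_n(L)$ for all origin-symmetric convex bodies in $\R^n$. Ball's comparison of the cube with the Euclidean ball \cite{B1}, \cite{B2} gives $\liminf C_n\ge\sqrt{e/2}=1.165\ldots$, and we know of no better bound in the literature. That pair of bodies is not extremal.

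\begin{Thm}\label{Thm:constant}
For all sufficiently large $n$ we have $C_n\ge 1.188$. One can take for $K$ the cube and for $L$ a dilate of the unit ball of $\ell_{5/3}^n$.
\end{Thm}

It is conjectured that the cube has the largest isotropic constant among symmetric convex bodies. This would give $\limsup C_n\le\sqrt{\pi e/6}=1.193\ldots$; see Remark \ref{Rmk:upper}.

These results are incomplete in three respects. The positive part of Theorem \ref{Thm:main} is proved only for uniformly curved bodies compared with a ball, not for arbitrary pairs of convex bodies. The two parts of that theorem differ by the factor $\log m$. Finally, we do not determine the asymptotic value of $C_n$.

The classical stability estimates for the section function deteriorate as the dimension grows; see \cite{Gr}. Estimates for the difference of volumes of two bodies, one containing the other, can be found in \cite{GK}, \cite{T}. Small perturbations of the ball were used as counterexamples to the Busemann-Petty problem by Bourgain \cite{Bo}. The version of the problem for $k$-dimensional sections has a negative answer for $k\ge4$ \cite{BZ} and an affirmative one for $k=2,3$ \cite{LLX}.

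The random polynomial in our construction is the Hamiltonian of the spherical $p$-spin model \cite{CS}. Controlling a free energy through the overlap of two independent samples is a standard idea in the theory of spin glasses. Here the overlap estimate comes from the same curvature bound that makes the body convex, and it is strong enough to treat all subspaces simultaneously. The positive part rests on a recent theorem on polynomial approximation, quoted below as Theorem \ref{Thm:approx}. The proof of Theorem \ref{Thm:constant} combines the method of \cite{B1}, an integral inequality of K\"onig and Koldobsky \cite{KK}, and the Gaussian mixture approach to sections of $\ell_p$-balls from \cite{ENT}, \cite{CNT}.

\section{The measure $\mu_K$}

We denote by $\rho_K(\theta)=\|\theta\|_K^{-1}$ the radial function of $K$. Let $\sigma$ be the uniform probability measure on $S^{n-1}$, and $\sigma_E$ the one on $S^{n-1}\cap E$. If $\dim E=k$, then
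\begin{equation}\label{eqn:polar}
\vol_k(K\cap E)=\kappa_k\int \rho_K^k\,d\sigma_E .
\end{equation}
In particular $S_K/S_B=R(\rho_K^{n-1})$, where $Rw(\xi)$ is the mean value of $w$ over $S^{n-1}\cap\xi^\perp$.

Let $G$ be a standard Gaussian vector in $\R^n$ and let $\gamma$ be its law. A probability measure with density $e^{-V}$ is called {\it $a$-strongly log-concave} if $V-a|x|^2/2$ is convex. For such a measure, every $1$-Lipschitz function $u$ with mean zero satisfies
\begin{equation}\label{eqn:herbst}
\E e^{tu}\le e^{t^2/(2a)},\qquad t\in\R .
\end{equation}
The same holds for a probability measure with density $e^{-V}$ on $S^{k-1}$ provided that $\nabla^2V+(k-2)\,\mathrm{Id}\ge a\,\mathrm{Id}$. Both facts follow from the Bakry-\'Emery criterion \cite[Chapter 5]{BGL}.

The next result was announced by Bizeul and Klartag; see \cite{GR}.

\begin{Thm}\label{Thm:approx}
There is an absolute constant $C_0$ such that, if $\mu$ is $a$-strongly log-concave on $\R^n$, $u$ is a Lipschitz function and $d\ge1$, then
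$$\inf_{\deg P<d}\int (u-P)^2d\mu\le \frac{C_0}{ad}\int|\nabla u|^2d\mu,$$
the infimum being taken over polynomials on $\R^n$.
\end{Thm}

In the rest of this section $K\in\mathcal K_n(\Lambda)$ satisfies (\ref{eqn:condition}), and $n$ is large in terms of $m$ and $\Lambda$. Constants denoted by $C_*$, and those implicit in $O(\cdot)$, depend only on $m$ and $\Lambda$ and may change from line to line. Put
$$d=\lfloor m/2\rfloor,\qquad F=\rho_K^{n-1},\qquad v=\frac{\vol_n(K)}{\vol_n(B)}=\int\rho_KF\,d\sigma .$$

\begin{Lem}\label{Lem:moments}
If $w$ is a polynomial of degree at most $j$, then
$$\left|\int w\,(F-1)\,d\sigma\right|\le n^{j/2-m}\|w\|_{L^2(\sigma)}.$$
\end{Lem}

{\bf Proof.} Since $F$ is even, we may assume that $w$ is even. The operator $R$ is self-adjoint. It multiplies spherical harmonics of degree $2i$ by
$$(-1)^i\prod_{l=0}^{i-1}\frac{2l+1}{n-1+2l}$$
(see \cite{Gr}), and this number is at least $n^{-i}$ in absolute value. Hence $w=R\tilde w$ on the sphere, with $\|\tilde w\|_2\le n^{j/2}\|w\|_2$. The integral equals $\int\tilde w\,(RF-1)\,d\sigma$, and $|RF-1|\le n^{-m}$ by (\ref{eqn:condition}).

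\hfill q.e.d.

By homogeneity $\|x\|_K^2=\langle\nabla^2(\frac12\|x\|_K^2)x,x\rangle$, so $\Lambda^{-1/2}\le\rho_K\le\Lambda^{1/2}$. Since $|\int F\,d\sigma-1|\le n^{-m}$, we get $\frac12\Lambda^{-1/2}\le v\le2\Lambda^{1/2}$.

Define $\mu_K$ as the probability measure with density
$$(2\pi)^{-n/2}v^{n-1}e^{-V(x)},\qquad V(x)=\tfrac12v^2\|x\|_K^2 .$$
With $a=1/(4\Lambda^2)$ we have $a\,\mathrm{Id}\le\nabla^2V\le a^{-1}\mathrm{Id}$ away from the origin. Let $\lambda=\rho_K/v$, a function with values in $[1/(2\Lambda),2\Lambda]$. In polar coordinates, a random vector with law $\mu_K$ can be written as
\begin{equation}\label{eqn:X}
X=\lambda(\theta)\,\chi\,\theta .
\end{equation}
Here $\theta$ has density $\lambda F$ with respect to $\sigma$, and $\chi$ is independent of $\theta$ and distributed as $|G|$. We set $z(\theta)=\sqrt n\,(\lambda(\theta)-1)$ and consider the relative entropy
$$D=\int\log\frac{d\mu_K}{d\gamma}\,d\mu_K\ge0 .$$

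\begin{Lem}\label{Lem:radial}
We have $\displaystyle\int(1+|z|)^{4d}F\,d\sigma\le C_*$ and $D=(n-1)\log v+O(1)$.
\end{Lem}

{\bf Proof.} By (\ref{eqn:herbst}), the central moments of $|X|$ of order $j\le4d$ are bounded by $C_*$. The conditional expectation of $|X|$ given $\theta$ is $\lambda(\theta)\E\chi$, and $\E\chi\ge c\sqrt n$. Writing $\bar\lambda=\E\lambda(\theta)$ and using Jensen's inequality, we obtain
$$\E|\lambda(\theta)-\bar\lambda|^j\le C_*n^{-j/2},\qquad 1\le j\le 4d .$$
Further,
$$\bar\lambda\int F\,d\sigma=\bar\lambda\,\E\frac1{\lambda(\theta)}=1+\E\frac{(\lambda(\theta)-\bar\lambda)^2}{\bar\lambda\,\lambda(\theta)}=1+O(1/n),$$
so $\bar\lambda=1+O(1/n)$. Since $\lambda$ is bounded below, the first assertion follows. We also get
$$\E|X|^2=n\,\E\lambda(\theta)^2=n+O(1).$$
Finally, $V(X)=\chi^2/2$, and therefore
$$D=(n-1)\log v-\frac n2+\frac12\E|X|^2=(n-1)\log v+O(1).$$

\hfill q.e.d.

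The sections carry information only about the direction of $X$, so the moments of $\mu_K$ need not be close to those of $\gamma$. The following weaker property will be enough.

\begin{Lem}\label{Lem:norms}
For every polynomial $Q$ on $\R^n$ of degree at most $d$,
$$C_*^{-1}\int Q^2d\gamma\le\int Q^2d\mu_K\le C_*\int Q^2d\gamma .$$
\end{Lem}

{\bf Proof.} As $n\to\infty$, the variable $u=\chi-\sqrt n$ converges with all moments to a centered normal variable of variance $1/2$. Hence, for large $n$, the mean square of a polynomial in $u$ of degree at most $d$ is comparable to the sum of the squares of its coefficients.

Replacing $\chi$ by $\lambda\chi$ amounts to replacing $u$ by $\lambda u+z$. This substitution and its inverse multiply the Euclidean norm of the coefficients by at most $C_*(1+|z|)^d$. Put
$$b(\theta)=(1+|z(\theta)|)^{2d},\qquad w(\theta)=\E\, Q(\chi\theta)^2,$$
where the expectation is over $\chi$. By (\ref{eqn:X}),
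\begin{equation}\label{eqn:twosided}
C_*^{-1}\int b^{-1}wF\,d\sigma\le\int Q^2d\mu_K\le C_*\int b\,wF\,d\sigma .
\end{equation}

Normalize $Q$ so that $\int w\,d\sigma=\int Q^2d\gamma=1$. The function $w$ is a polynomial of degree at most $m$. By Jensen's inequality and Gaussian hypercontractivity,
$$\|w\|_{L^4(\sigma)}\le\|Q\|_{L^8(\gamma)}^2\le7^d.$$
Lemma \ref{Lem:moments}, applied to $w$ and to $w^2$, gives
$$\int wF\,d\sigma\ge1-7^dn^{-m/2}\ge\frac12,\qquad \int w^2F\,d\sigma\le2\cdot7^{2d}.$$
By the Cauchy-Schwarz inequality and Lemma \ref{Lem:radial}, $\int bwF\,d\sigma\le C_*$. Using the Cauchy-Schwarz inequality once more,
$$\int b^{-1}wF\,d\sigma\ge\frac{(\int wF\,d\sigma)^2}{\int bwF\,d\sigma}\ge C_*^{-1}.$$
It remains to substitute these two estimates in (\ref{eqn:twosided}).

\hfill q.e.d.

\begin{Lem}\label{Lem:entropy}
We have $D\le C\Lambda^8n/m^2+C_*$.
\end{Lem}

{\bf Proof.} Let $\mu_t$ be the law of $e^{-t}X+\sqrt{1-e^{-2t}}\,G$, where $G$ is independent of $X$. Put $f_t=\log(d\mu_t/d\gamma)$ and
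$$I(t)=\int|\nabla f_t|^2d\mu_t,\qquad J(t)=\int\|\nabla^2f_t\|_{HS}^2\,d\mu_t .$$
Since $a\le 1$, each $\mu_t$ is $a$-strongly log-concave \cite{BL}. Each $\nabla f_t$ is Lipschitz, and $J(0)\le n/a^2$. We use the standard relations along the Ornstein-Uhlenbeck semigroup \cite[Chapter 5]{BGL}:
\begin{equation}\label{eqn:OU}
D=\int_0^\infty I(t)\,dt,\qquad I'(t)=-2I(t)-2J(t),\qquad I(t)\le I(0).
\end{equation}

Lemma \ref{Lem:norms} holds for every $\mu_t$ with the same constant. To see this, apply it to the polynomials $x\mapsto Q(e^{-t}x+\sqrt{1-e^{-2t}}\,y)$ and integrate in $y$ with respect to $\gamma$.

Let $P$ be a vector field whose components are polynomials of degree less than $d$, and let $\delta P=\langle x,P\rangle-\mathrm{div}\,P$. This polynomial has degree at most $d$, and
$$\int(\delta P)^2d\gamma\le\int\left(|P|^2+\|\nabla P\|_{HS}^2\right)d\gamma\le d\int|P|^2d\gamma .$$
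Integrating by parts and then using both inequalities of Lemma \ref{Lem:norms} for $\mu_t$, we get
$$\int\langle\nabla f_t,P\rangle\,d\mu_t=\int\delta P\,d\mu_t\le C_*\|\delta P\|_{L^2(\gamma)}\le C_*\|P\|_{L^2(\mu_t)}.$$
So the orthogonal projection of $\nabla f_t$ in $L^2(\mu_t)$ onto the space of such fields has squared norm at most some $M=M(m,\Lambda)$. We estimate the remainder by applying Theorem \ref{Thm:approx} to each component of $\nabla f_t$. This gives
\begin{equation}\label{eqn:IJ}
I(t)\le M+\frac2\alpha J(t),\qquad \alpha=\frac{2ad}{C_0},\quad t\ge0 .
\end{equation}

By (\ref{eqn:OU}) and (\ref{eqn:IJ}) we have $I'\le-\alpha(I-M)$, whence $I(t)\le M+e^{-\alpha t}I(0)$. For $t\ge1$ we also have $I(t)\le e^{-2(t-1)}I(1)$. Therefore
$$D\le M+\frac{I(0)}\alpha+\frac{I(1)}2\le2M+\frac{2I(0)}{\alpha}.$$
Finally, (\ref{eqn:IJ}) at $t=0$ yields
$$D\le C_*+\frac{4n}{a^2\alpha^2}\le C_*+\frac{C\Lambda^8n}{m^2}.$$

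\hfill q.e.d.

\section{The function $\Phi_E$}

Fix $n\ge3$ and an even $p\ge4$. To a tensor $g\in(\R^n)^{\otimes p}$ we assign the even polynomial
$$H_g(x)=n^{-1/2}\langle g,x^{\otimes p}\rangle .$$
For orthonormal vectors $x,y$ and $j=0,1,2$, let $h_j(g;x,y)$ be the $j$-th derivative at $t=0$ of $H_g(x\cos t+y\sin t)$. Define a seminorm by
$$\|g\|_*=\max_{j,x,y}|h_j(g;x,y)|.$$

When $g$ is random, its $n^p$ coordinates are independent standard Gaussian variables. Then $\E H_g(x)H_g(y)=\langle x,y\rangle^p/n$. Differentiating $\cos^p(s-t)$, we see that $h_0,h_1,h_2$ have variances $1/n$, $p/n$ and $(3p^2-2p)/n$. In particular, each $h_j$ is a linear functional of $g$ of Euclidean norm at most $p\sqrt{3/n}$.

\begin{Lem}\label{Lem:sup}
There is an absolute constant $C_1\ge1$ such that, for $A=C_1p\sqrt{\log p}$,
$$\PP\left(\|g\|_*>A/2\right)\le e^{-n}.$$
\end{Lem}

{\bf Proof.} Let $\tau=1/(10p)$. The set of orthonormal pairs has a $\tau$-net $\mathcal N$ with at most $(30p)^{2n}$ elements, with respect to the distance $\max(|x-x'|,|y-y'|)$. A pair $(x,y)$ at distance at most $\tau$ from $(x',y')$ can be moved to it by two plane rotations. The first takes $x$ to $x'$ and has angle at most $\pi\tau/2$. The second fixes $x'$ and has angle at most $\pi\tau$.

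Under a plane rotation of the pair, $h_j$ is a trigonometric polynomial of degree at most $p$ in the angle, and it is bounded by $\|g\|_*$. By Bernstein's inequality its derivative is bounded by $p\|g\|_*$. Hence
$$\|g\|_*\le\max_{j,\,\mathcal N}|h_j|+5\tau p\|g\|_*,\qquad\mbox{that is,}\qquad\|g\|_*\le2\max_{j,\,\mathcal N}|h_j| .$$
The probability in question is therefore at most
$$6\,(30p)^{2n}\exp\left(-\frac{nA^2}{96p^2}\right),$$
which is less than $e^{-n}$ if $C_1$ is large enough.

\hfill q.e.d.

From now on
$$\beta=\frac1{10A},\qquad\mathcal G=\{g:\|g\|_*\le A\},$$
and $K_g$ is the star body with radial function $e^{\beta H_g}$ on the sphere. The set $\mathcal G$ is convex. For $g\in\mathcal G$ the function $\varphi=\beta H_g$, its spherical gradient and the operator norm of its spherical Hessian are all bounded by $1/10$.

\begin{Lem}\label{Lem:convex}
If $g\in\mathcal G$, then the eigenvalues of $\nabla^2(\frac12\|x\|_{K_g}^2)$ lie in $[0.6,1.5]$ for all $x\ne 0$. In particular, $K_g$ is an infinitely smooth body in $\mathcal K_n(2)$.
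\end{Lem}

{\bf Proof.} We have $\|x\|_{K_g}^2=|x|^2e^{-2\varphi(x/|x|)}$. If $\R^n$ is split into the radial and tangential directions at $x$, the Hessian takes the form
$$e^{-2\varphi}\begin{pmatrix}1&-\nabla\varphi^T\\-\nabla\varphi&\ \mathrm{Id}-\nabla^2\varphi+2\nabla\varphi\otimes\nabla\varphi\end{pmatrix}.$$
The matrix differs from the identity by at most $0.22$ in operator norm, and the factor in front lies between $e^{-0.2}$ and $e^{0.2}$.

\hfill q.e.d.

For a subspace $E$ of dimension $k$ define
$$\Phi_E(g)=\log\int e^{k\beta H_g}\,d\sigma_E=\log\frac{\vol_k(K_g\cap E)}{\kappa_k},$$
and put
$$\eta_k=\left(\frac{2p}k\right)^{p/4},\qquad \ell_k=\frac{k\eta_k}{p\sqrt n}.$$
The key point is that $\Phi_E$ varies very slowly on $\mathcal G$.

\begin{Lem}\label{Lem:Lip}
If $k\ge4$, then $\Phi_E$ is $\ell_k$-Lipschitz on $\mathcal G$ with respect to the Euclidean norm.
\end{Lem}

{\bf Proof.} Let $g\in\mathcal G$, and let $\nu$ be the probability measure on $S^{n-1}\cap E$ with density proportional to $e^{k\beta H_g}$. Then
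$$\nabla\Phi_E(g)=\frac{k\beta}{\sqrt n}\int x^{\otimes p}d\nu(x),\qquad|\nabla\Phi_E(g)|^2=\frac{k^2\beta^2}n\iint\langle x,y\rangle^pd\nu(x)d\nu(y).$$

Since $k-2-k/10\ge k/4$, the measure $\nu$ satisfies (\ref{eqn:herbst}) with $a=k/4$. It is even, so for a fixed unit vector $y$ the function $\langle\cdot,y\rangle$ has mean zero. We use the inequality $|s|^p\le(p/(et))^pe^{t|s|}$ with $t=\sqrt{pk}/2$ and obtain
$$\int\langle x,y\rangle^pd\nu(x)\le2\left(\frac p{et}\right)^pe^{2t^2/k}=2\left(\frac{4p}{ek}\right)^{p/2}\le2\eta_k^2 .$$
As $2\beta^2\le p^{-2}$, this gives $|\nabla\Phi_E|\le\ell_k$ on $\mathcal G$. The lemma follows because $\mathcal G$ is convex.

\hfill q.e.d.

Let $\tilde\Phi_E$ be an $\ell_k$-Lipschitz function on $(\R^n)^{\otimes p}$ that coincides with $\Phi_E$ on $\mathcal G$.

\begin{Lem}\label{Lem:mean}
If $\eta_k<1/k$, then
$$\left|\E\tilde\Phi_E-\frac{\beta^2k^2}{2n}\right|\le Ck\eta_k .$$
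\end{Lem}

{\bf Proof.} The assumption implies $n\ge k>2p\ge8$ and $\ell_k\le1/12$. For a unit vector $y$ let $g_y=k\beta n^{-1/2}y^{\otimes p}$, so that $k\beta H_g(y)=\langle g,g_y\rangle$. Translating the Gaussian measure, we get
$$\E\left[e^{\Phi_E}\mathbf 1_{\mathcal G}\right]=e^{\beta^2k^2/(2n)}\int\PP(g+g_y\in\mathcal G)\,d\sigma_E(y).$$
Here $\|g_y\|_*\le p\sqrt{3/n}\,|g_y|\le\sqrt3\,p\beta\le A/2$. By Lemma \ref{Lem:sup}, the last integral lies between $1-e^{-n}$ and $1$.

Now write $b=\E\tilde\Phi_E$. Applying (\ref{eqn:herbst}) for the upper bound, and the inequalities $e^s\ge1+s$ and $\E|\tilde\Phi_E-b|\le\ell_k$ for the lower bound, we find
$$e^{b}\left(1-e^{-n}-\ell_k\right)\le\E\left[e^{\Phi_E}\mathbf 1_{\mathcal G}\right]\le e^{b+\ell_k^2/2}.$$
Comparing the two estimates gives
$$\left|b-\frac{\beta^2k^2}{2n}\right|\le C(\ell_k+e^{-n}).$$
It remains to note that $\ell_k\le k\eta_k$, and that minimizing over $p$ gives $\eta_k\ge e^{-k/(8e)}\ge e^{-n}$.

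\hfill q.e.d.

\section{Proofs of Theorems 1.1 and 1.2.}

The positive part of Theorem \ref{Thm:main} follows from Lemmas \ref{Lem:radial} and \ref{Lem:entropy}. Together they give
$$-\frac{C_*}n\le\log v\le\frac{C\Lambda^8}{m^2}+\frac{C_*}n,$$
and $C_*/n\le m^{-2}$ for $n\ge n_0(m,\Lambda)$.

Next we prove Theorem \ref{Thm:allk}. The body will be $K_g$ for a suitable $g\in\mathcal G$. If $\eta_k\ge1/k$, the required estimate holds for every $g\in\mathcal G$, since
$$|\Phi_E(g)|+\frac{\beta^2k^2}{2n}\le k\le k^2\eta_k .$$

Let $k$ be such that $\eta_k<1/k$. The isometric embeddings $U:\R^k\to\R^n$ form a subset of the unit ball of the operator norm in a space of dimension $nk$. So they admit an $\eta_k$-net $\mathcal N_k$ with
$$|\mathcal N_k|\le(3/\eta_k)^{nk}\le e^{nkp\log k}.$$
By Gaussian concentration, for each $k$-dimensional subspace $E$,
$$\PP\left(|\tilde\Phi_E-\E\tilde\Phi_E|>k^2\eta_k\right)\le2e^{-nk^2p^2/2}\le2e^{-2nkp\log k}.$$
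Hence the probability that this event occurs for the range of at least one $U\in\mathcal N_k$ is at most $2e^{-nk}$.

Since $e^{-n}+\sum_{k\ge9}2e^{-nk}<1$, we can fix $g\in\mathcal G$ for which none of these events occurs, for any $k$ under consideration. By Lemma \ref{Lem:mean}, the estimate of Theorem \ref{Thm:allk} holds for the ranges of all $U\in\mathcal N_k$.

If $E$ is the range of an arbitrary isometric embedding $U'$, choose $U\in\mathcal N_k$ with $\|U-U'\|\le\eta_k$. For every $x\in S^{k-1}$,
$$|k\beta H_g(Ux)-k\beta H_g(U'x)|\le\frac k{10}\cdot\frac{\pi\eta_k}2\le k\eta_k .$$
So the values of $\Phi$ on the two ranges differ by at most $k\eta_k$. In view of Lemma \ref{Lem:convex}, Theorem \ref{Thm:allk} is proved.

It remains to prove the negative part of Theorem \ref{Thm:main}. Take $p=4m+12$ and let $K_g$ be the body just constructed. For $k=n-1$ and $k=n$ the error in Theorem \ref{Thm:allk} is $O(n^{-m-1})$, with a constant depending only on $m$. Put
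$$K=e^{-\beta^2(n-1)/(2n)}K_g .$$
Since $\beta\le1/40$, Lemma \ref{Lem:convex} shows that $K\in\mathcal K_n(2)$. Uniformly in $\xi$ we have
$$\log\frac{S_K(\xi)}{S_B(\xi)}=O(n^{-m-1}),$$
so (\ref{eqn:condition}) holds for large $n$. At the same time,
$$\log\frac{\vol_n(K)}{\vol_n(B)}=\frac{\beta^2n}2-\frac{\beta^2(n-1)}2+O(n^{-m-1})\ge\frac{\beta^2}4\ge\frac c{m^2\log m}.$$

\hfill q.e.d.

\section{Proof of Theorem 1.3.}

Let $Q_n=[-1/2,1/2]^n$ and $s_0=\sqrt{6/\pi}$. The sections of $Q_n$ exceed $s_0$ only in directions with a large coordinate. In those directions the sections of the $\ell_{5/3}$-ball exceed their typical value by a larger factor. We measure both effects by the quantity
$$T(\xi)=\min\Big(\sum_j\xi_j^4,\ \frac49\Big).$$

\begin{Lem}\label{Lem:cube}
For every $\xi\in S^{n-1}$ we have $S_{Q_n}(\xi)\le s_0\,(1+0.053\,T(\xi))$.
\end{Lem}

{\bf Proof.} Since $e^{0.052T}\le1+0.053T$ on $[0,4/9]$, it is enough to show that
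\begin{equation}\label{eqn:cube}
\log\frac{S_{Q_n}(\xi)}{s_0}\le0.052\,T(\xi).
\end{equation}
We may discard the zero coordinates of $\xi$. Put $x_j=\xi_j^2$ and let $x_1$ be the largest of these numbers. Define
$$\Psi(q)=\frac{\sqrt q}\pi\int_{\R}\left|\frac{\sin t}t\right|^qdt .$$
Ball \cite{B1} proved that $\Psi(q)\le\sqrt2$ for $q\ge2$, and that
$$S_{Q_n}(\xi)=\frac1\pi\int_{\R}\prod_j\frac{\sin(\xi_jt)}{\xi_jt}\,dt\le\min\left(\sqrt2,\ x_1^{-1/2}\right).$$
K\"onig and Koldobsky \cite{KK} proved that $\Psi(q)\le s_0$ for $q\ge9/4$. Note also that
$$\omega:=\log\frac{\sqrt2}{s_0}=\frac12\log\frac\pi3<0.052\cdot\frac49 .$$
Thus (\ref{eqn:cube}) holds if $\sum x_j^2\ge4/9$ or if $x_1\ge\pi/6$. Assume from now on that neither is the case, so that $T=\sum x_j^2$.

If $x_1\le1/2$, H\"older's inequality with exponents $1/x_j$ gives $S_{Q_n}(\xi)\le\prod\Psi(1/x_j)^{x_j}$. Hence
$$\log\frac{S_{Q_n}(\xi)}{s_0}\le\omega\sum_{x_j>4/9}x_j\le\frac{9\omega}4\sum_jx_j^2\le0.052\,T .$$

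If $1/2<x_1<\pi/6$, put $y_j=x_j/(1-x_1)$ for $j\ge2$. Then $y_j\le8/9$, since otherwise
$$\sum_jx_j^2\ge x_1^2+\frac{64}{81}(1-x_1)^2\ge\frac{145}{324}>\frac49 .$$
We apply H\"older's inequality with exponent $2$ for the first factor and exponents $2/y_j\ge9/4$ for the others:
$$S_{Q_n}(\xi)\le\big(2x_1(1-x_1)\big)^{-1/4}\prod_{j\ge2}\Psi(2/y_j)^{y_j/2}\le\left(\frac\pi3\Big(1-\frac\pi6\Big)\right)^{-1/4}\sqrt{s_0}.$$
The right-hand side equals $s_0\,e^{0.0120\ldots}$. Since $T\ge1/4$, we have $0.052\,T\ge0.013$, and (\ref{eqn:cube}) follows.

\hfill q.e.d.

Let $B_{5/3}^n$ be the unit ball of $\ell_{5/3}^n$, and let $L_n$ be its dilate of volume $1$.

\begin{Lem}\label{Lem:lp}
For all large $n$ and every $\xi\in S^{n-1}$,
$$S_{L_n}(\xi)\ge1.188\,s_0\Big(1+0.054\sum_j\xi_j^4\Big).$$
\end{Lem}

{\bf Proof.} Let $Y_1,\dots,Y_n$ be independent random variables with density $e^{-|y|^{5/3}}/(2\Gamma(8/5))$, and let $f_\xi$ be the density of $\sum\xi_jY_j$. Integrating $\exp(-\sum|x_j|^{5/3})$ over $\xi^\perp$ in polar coordinates, we get
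$$\vol_{n-1}(B_{5/3}^n\cap\xi^\perp)=2\Gamma(8/5)\,f_\xi(0)\,\vol_{n-1}(B_{5/3}^{n-1}).$$
Therefore $S_{L_n}(\xi)=2\Gamma(8/5)\,c_nf_\xi(0)$, where by Stirling's formula
$$c_n=\frac{\Gamma(1+3n/5)^{(n-1)/n}}{\Gamma(1+3(n-1)/5)}\longrightarrow e^{3/5}.$$

The function $\exp(-t^{5/6})$ is completely monotone, so $Y_j$ is a mixture of centered Gaussian variables. That is, $Y_j$ has the law of $b\sqrt{W_j}\,G_j$, where $b^2=\E Y_1^2$, the $G_j$ are standard Gaussian, $W_j>0$, $\E W_j=1$, and all these variables are independent. With $W=\sum\xi_j^2W_j$,
$$f_\xi(0)=\frac1{\sqrt{2\pi}\,b}\,\E W^{-1/2}.$$
The fourth derivative of $t^{-1/2}$ is positive, so this function lies above its cubic Taylor polynomial at $1$. Thus
\begin{equation}\label{eqn:taylor}
\E W^{-1/2}\ge1+\frac38\,\E(W_1-1)^2\sum_j\xi_j^4-\frac5{16}\,\E(W_1-1)^3\sum_j\xi_j^6 .
\end{equation}

We have $\E|Y_1|^r=\Gamma(3(r+1)/5)/\Gamma(3/5)$, and
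$$\Gamma(3/5)=1.489192\ldots,\quad\Gamma(9/5)=0.931383\ldots,\quad\Gamma(21/5)=7.75668\ldots .$$
These values give $b^2=0.62542\ldots$ and
$$\E W_1^2=\frac{\E Y_1^4}{3b^4}=1.1444\ldots,\qquad\E W_1^3=\frac{\E Y_1^6}{15b^6}=1.4193\ldots .$$
Hence $\frac38\E(W_1-1)^2>0.054$ and $\E(W_1-1)^3<0$. So the right-hand side of (\ref{eqn:taylor}) is at least $1+0.054\sum\xi_j^4$. Finally,
$$\frac{2\Gamma(8/5)\,e^{3/5}}{\sqrt{2\pi}\,b\,s_0}=\frac{\Gamma(8/5)\,e^{3/5}}{\sqrt3\,b}=1.1885\ldots>1.188 .$$

\hfill q.e.d.

By the two lemmas, $S_{L_n}\ge1.188\,S_{Q_n}$ for all large $n$. The body $L=1.188^{-1/(n-1)}L_n$ therefore satisfies $S_{Q_n}\le S_L$, while
$$\vol_n(Q_n)=1.188^{n/(n-1)}\,\vol_n(L).$$
This proves Theorem \ref{Thm:constant}.

\hfill q.e.d.

\begin{Rmk}\label{Rmk:upper}{\rm
Suppose that $S_K\le S_L$. After applying a linear map to both bodies we may assume that $K$ is isotropic, of volume $1$, with isotropic constant $\mathcal L_K$. By the pointwise central limit theorem for convex bodies \cite{EK},
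$$S_K(\xi)\ge\frac{1-o(1)}{\sqrt{2\pi}\,\mathcal L_K}$$
for most directions $\xi$. Busemann's intersection inequality (see \cite{MP}) gives
$$\left(\int S_L^n\,d\sigma\right)^{1/n}\le(\sqrt e+o(1))\,\vol_n(L)^{(n-1)/n}.$$
Hence $C_n\le(1+o(1))\sqrt{2\pi e}\,\sup_K\mathcal L_K$. For the cube $\mathcal L_K=1/\sqrt{12}$, which gives the number $\sqrt{\pi e/6}$ mentioned in the Introduction.}
\end{Rmk}

\begin{thebibliography}{KYY}

\bibitem[BGL]{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, {\it Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem[B1]{B1} K.~Ball, {\it Cube slicing in $\R^n$}, Proc. Amer. Math. Soc. {\bf 97} (1986), 465--473.

\bibitem[B2]{B2} K.~Ball, {\it Some remarks on the geometry of convex sets}, Lecture Notes in Math. {\bf 1317}, Springer, 1988, 224--231.

\bibitem[Bo]{Bo} J.~Bourgain, {\it On the Busemann-Petty problem for perturbations of the ball}, Geom. Funct. Anal. {\bf 1} (1991), 1--13.

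\bibitem[BZ]{BZ} J.~Bourgain and G.~Zhang, {\it On a generalization of the Busemann-Petty problem}, Convex Geometric Analysis, MSRI Publ. {\bf 34}, 1999, 65--76.

\bibitem[BL]{BL} H.~J.~Brascamp and E.~H.~Lieb, {\it On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. {\bf 22} (1976), 366--389.

\bibitem[CNT]{CNT} G.~Chasapis, P.~Nayar and T.~Tkocz, {\it Slicing $\ell_p$-balls reloaded: stability, planar sections in $\ell_1$}, arXiv:2109.05645.

\bibitem[CS]{CS} A.~Crisanti and H.-J.~Sommers, {\it The spherical $p$-spin interaction spin glass model: the statics}, Z. Phys. B {\bf 87} (1992), 341--354.

\bibitem[EK]{EK} R.~Eldan and B.~Klartag, {\it Pointwise estimates for marginals of convex bodies}, J. Funct. Anal. {\bf 254} (2008), 2275--2293.

\bibitem[ENT]{ENT} A.~Eskenazis, P.~Nayar and T.~Tkocz, {\it Gaussian mixtures: entropy and geometric inequalities}, Ann. Probab. {\bf 46} (2018), 2908--2945.

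\bibitem[GKS]{GKS} R.~J.~Gardner, A.~Koldobsky and T.~Schlumprecht, {\it An analytic solution to the Busemann-Petty problem on sections of convex bodies}, Ann. of Math. {\bf 149} (1999), 691--703.

\bibitem[GRP]{GR} {\it Gaussian-rate polynomial approximation for strongly log-concave measures}, preprint, arXiv:2612.44755.

\bibitem[GK]{GK} A.~Giannopoulos and A.~Koldobsky, {\it Volume difference inequalities}, arXiv:1608.03435.

\bibitem[Gr]{Gr} H.~Groemer, {\it Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.

\bibitem[KL]{KL} B.~Klartag and J.~Lehec, {\it Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. {\bf 35} (2025).

\bibitem[K]{K} A.~Koldobsky, {\it Stability in the Busemann-Petty and Shephard problems}, arXiv:1101.3600.

\bibitem[KYY]{KYY} A.~Koldobsky, V.~Yaskin and M.~Yaskina, {\it Modified Busemann-Petty problem on sections of convex bodies}, Israel J. Math. {\bf 154} (2006), 191--207.

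\bibitem[KK]{KK} H.~K\"onig and A.~Koldobsky, {\it On the maximal perimeter of sections of the cube}, arXiv:1806.08659.

\bibitem[LLX]{LLX} C.~Lin, Y.-D.~Liu and G.~Xiong, {\it An affirmative solution to the generalized Busemann-Petty problem with subspace dimensions $2$ and $3$}, arXiv:2608.05621.

\bibitem[MP]{MP} V.~Milman and A.~Pajor, {\it Isotropic position and inertia ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space}, Lecture Notes in Math. {\bf 1376}, Springer, 1989, 64--104.

\bibitem[T]{T} J.~Tao, {\it Volume difference inequalities for central sections of origin-symmetric convex bodies}, arXiv:2611.31815.

\bibitem[Z]{Z} G.~Zhang, {\it A positive solution to the Busemann-Petty problem in $\R^4$}, Ann. of Math. {\bf 149} (1999), 535--543.

\end{thebibliography}

\end{document}
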